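\documentclass[a4paper,fleqn,11pt]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\Iv}{\mathscr{I}_{v}}
\newcommand{\Inv}{\mathscr{I}_{nv}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A gradient inequality for families of mixed singularities]{A gradient inequality and the equisingularity of admissible families of mixed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

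\begin{abstract}
Eyral and Oka proved that a family of strongly non-degenerate, uniformly locally tame mixed polynomials with constant Newton polygon is Whitney equisingular and satisfies Thom's $a_f$ condition. We give a short proof, in which the Newton polygon enters through a single inequality and no limit of tangent spaces has to be computed. The same proof gives Verdier's condition $(w)$ and the strict Thom condition $w_f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_t(\bz)=f(t,\bz)$ be a family of mixed polynomials, that is, of polynomials in $\bz=(z_1,\ldots,z_n)\in\CC^n$ and $\bar\bz$, depending on a parameter $t\in\CC$. One would like to tell from the Newton polygon whether the singularities of $V(f_t):=f_t^{-1}(0)$ stay the same as $t$ moves. Eyral and Oka \cite[Theorem 3.14]{EO2} found a criterion which allows non-isolated singularities. Suppose that the family is \emph{admissible}: its Newton polygon is constant, and its members are strongly non-degenerate and locally tame with a common radius. Then the stratification of $\CC\times\CC^n$ determined by $V(f):=f^{-1}(0)$ and the coordinate subspaces is Whitney $(b)$-regular near the origin and satisfies Thom's $a_f$ condition. The holomorphic case had been settled in \cite{EO1}, and was later extended to products of functions \cite{EO3} and to toric varieties \cite{DS}.

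The proof in \cite{EO2}, which is the only one we know for mixed polynomials, determines the limit of the tangent spaces along an analytic arc. The obstacle is that the gradients of $\Re f$ and $\Im f$ may have the same limiting direction. It is overcome by an iterative elimination of leading terms, taken from \cite{O3}. The outcome is then compared with the limit of secants by a case analysis on orders of vanishing and an Euler identity. The smoothness of the strata is proved separately, and the Thom condition requires a second run of the elimination.

We replace these steps by one estimate. Every normal vector to a smooth fibre of $f$ is the gradient of a function $g_\lambda:=\Re(\lambda f)$, and we treat all $\lambda$ in the unit circle at once. Let $M(\bz)$ be the sum of the absolute values of the monomials in $\bz,\bar\bz$ that occur in $f$. Near a point of a coordinate torus $\CC\times\CC^{*I}$ on which $f$ vanishes, we show that, up to constant factors,
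\begin{equation*}
|\nabla_t\, g_\lambda|+\sum_{i\in I}|\nabla_{z_i}g_\lambda|
\ \lesssim\ M\ \lesssim\ \sum_{j\notin I}|z_j|\,|\nabla_{z_j}g_\lambda| .
\end{equation*}
The first inequality is obvious, and the second takes one application of the curve selection lemma. Together they say that the component of a unit normal vector along $\CC\times\CC^I$ is at most a constant times the distance to $\CC\times\CC^I$. This is Verdier's condition $(w)$ when applied to the strata, and the strict Thom condition when applied to the fibres. Whitney's condition $(b)$ follows by a short general argument of Kuo \cite{K} and Verdier \cite{V}, which we include.

The tools are classical. Characterizations of Newton non-degeneracy by comparing logarithmic derivatives with monomials are due to Yoshinaga \cite{Y} and Saia \cite{S}; see \cite{ADS} for a toric version, with an example on Whitney equisingularity. Control functions built from the Newton polygon were used by Damon and Gaffney \cite{DG} for topological triviality, and by Abderrahmane \cite{A} for regularity conditions. Detecting mixed critical points with a unit complex number goes back to Oka \cite{O1}, and such a number is carried along an arc in the smoothness proof of \cite{EO2}. Our contribution is to observe that local tameness gives an inequality of this kind, uniform in $\lambda$ and involving only the variables transverse to $\CC^I$, and that the whole theorem follows from it.

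Section \ref{s2} collects the definitions. Section \ref{s3} contains the inequality, Kuo's lemma and the statement of the theorem, which is then deduced in Section \ref{s4}. In Section \ref{s5} the inequality is checked by hand on an example.

\section{Non-degenerate and locally tame mixed polynomials}\label{s2}

The notions below come from \cite{O1,O2,O3}, and we use them in the form given in \cite{EO2}. Complex spaces are regarded as real Euclidean spaces, with real inner product $\langle\cdot,\cdot\rangle$, and $\mathbb{S}^1\subseteq\CC$ is the unit circle.

\subsection{Critical points}
Let $k(\bz)=\sum c_{\nu,\mu}\bz^\nu\bar\bz^\mu$ be a non-zero mixed polynomial with $k(\bo)=0$. For a real-valued function $g$, the $j$th complex component of the Euclidean gradient is $\nabla_jg:=2\,\partial g/\partial\bar z_j$. A point $\ba$ is \emph{critical} for $k$ in the variables $z_j$, $j\in J$, if the real differential of $k$ at $\ba$ with respect to these variables is not onto $\CC$. Since a proper real subspace of $\CC$ lies in a line $\Re(\lambda\zeta)=0$, this means:
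\begin{equation}\label{crit}
\text{there is }\lambda\in\mathbb{S}^1\text{ such that }
\nabla_j\Re(\lambda k)(\ba)=0\text{ for all }j\in J.
\end{equation}

\subsection{Faces of the Newton polygon}
For $I\subseteq\{1,\ldots,n\}$, let $\CC^I$ be the subspace of $\CC^n$ where $z_j=0$ for all $j\notin I$, and let $\CC^{*I}$ be its open subset where $z_i\neq0$ for all $i\in I$. We write $I\in\Iv(k)$ if $k$ vanishes identically on $\CC^I$, and $I\in\Inv(k)$ otherwise. In particular $\emptyset\in\Iv(k)$.

The \emph{Newton polygon} $\Gamma_+(k)$ is the convex hull of the union of the sets $\nu+\mu+\RR_+^n$ with $c_{\nu,\mu}\ne0$. For a weight $\bw\in\mathbb{N}^n\setminus\{\bo\}$, let $d_\bw$ be the minimum of $\langle\bw,\cdot\rangle$ on $\Gamma_+(k)$, and put
\begin{equation*}
I_\bw:=\{i\mid w_i=0\},\qquad
k_\bw(\bz):=\sum_{\langle\bw,\nu+\mu\rangle=d_\bw}c_{\nu,\mu}\,\bz^\nu\bar\bz^\mu .
\end{equation*}
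Thus $k_\bw$ is the \emph{face function} of the face on which the minimum is attained. This face is compact if $I_\bw=\emptyset$, and is called an \emph{essential non-compact face} if $\emptyset\neq I_\bw\in\Iv(k)$. The faces of these two kinds make up the \emph{non-compact Newton boundary} $\Gamma_{nc}(k)$. It contains all vertices of $\Gamma_+(k)$, so it determines $\Gamma_+(k)$, and therefore also $\Iv(k)$ and $\Inv(k)$.

\subsection{Conditions on the face functions}
There is one condition for each kind of face.

\begin{definition}
The polynomial $k$ is \emph{strongly non-degenerate} if $k_\bw$ has no critical point in $(\CC^*)^n$ whenever $I_\bw=\emptyset$.

It is \emph{locally tame with radius at least $\rho$} if, whenever $\emptyset\neq I_\bw\in\Iv(k)$, no point $\ba\in(\CC^*)^n$ with $\sum_{i\in I_\bw}|a_i|^2<\rho^2$ is critical for $k_\bw$ in the variables $z_j$, $j\notin I_\bw$.
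\end{definition}

\section{Admissible families and statement of the theorem}\label{s3}

From now on,
\begin{equation*}
f(t,\bz)=f_t(\bz)=\sum_{\nu,\mu}m_{\nu,\mu},\qquad
m_{\nu,\mu}:=c_{\nu,\mu}(t)\,\bz^\nu\bar\bz^\mu,
\end{equation*}
is a polynomial in $t,\bz,\bar\bz$ with $f_t(\bo)=0$ and $f_t\not\equiv0$ for small $t$.

\begin{definition}
The family $\{f_t\}$ is \emph{admissible} if there are an open disc $D\subseteq\CC$ centred at $0$ and a number $\rho>0$ such that, for every $t\in D$:
\begin{enumerate}
\item $\Gamma_{nc}(f_t)=\Gamma_{nc}(f_0)$;
\item $f_t$ is strongly non-degenerate and locally tame with radius at least $\rho$.
\end{enumerate}
\end{definition}

This is \cite[Definition 3.13]{EO2}, except that we omit an upper bound on $\rho$, which can always be met by decreasing $\rho$. We fix an admissible family, and write $\Gamma_+$, $\Iv$, $\Inv$ for the data common to all $f_t$, $t\in D$.

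We shall use the \emph{curve selection lemma} in the following form (see \cite[Proposition 8.1.13]{BCR} or \cite[\S3]{M}): if $x$ is in the closure of a semialgebraic set $Z\subseteq\RR^N$, there is a real analytic arc $\gamma(s)$ with $\gamma(0)=x$ and $\gamma(s)\in Z$ for small $s>0$. The two sets to which we apply it are semialgebraic by the Tarski--Seidenberg theorem.

\subsection{The gradient inequality}
Put
\begin{equation*}
g_\lambda:=\Re(\lambda f),\qquad
E:=\{\nu+\mu\mid c_{\nu,\mu}\not\equiv0\},\qquad
M(\bz):=\sum_{\alpha\in E}|\bz^\alpha| .
\end{equation*}
We have $E\subseteq\Gamma_+$, because a non-zero polynomial $c_{\nu,\mu}$ is non-zero at some $t\in D$. Differentiating $2g_\lambda=\lambda f+\overline{\lambda f}$ gives
\begin{equation}\label{log}
\bar z_j\nabla_jg_\lambda=\sum_{\nu,\mu}
\bigl(\mu_j\,\lambda m_{\nu,\mu}+\nu_j\,\overline{\lambda m_{\nu,\mu}}\,\bigr)
\qquad(1\le j\le n).
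\end{equation}
The next proposition is the only place where non-degeneracy and tameness are used.

\begin{proposition}\label{key}
Let $I\in\Iv$, and let $p_0=(\tau,\bq)\in D\times\CC^{*I}$ with $\|\bq\|<\rho$. There is a constant $K$ such that
\begin{equation}\label{ineq}
M(\bz)\le K\sum_{j\notin I}|z_j|\,|\nabla_jg_\lambda(p)|
\end{equation}
for all $\lambda\in\mathbb{S}^1$ and all $p=(t,\bz)$ in a neighbourhood of $p_0$ in $\CC\times\CC^n$.
\end{proposition}

\begin{proof}
Suppose not. As $\mathbb{S}^1$ is compact, some point $(p_0,\lambda_0,0)$ is then a limit of triples $(p,\lambda,\varepsilon)$, with $\lambda\in\mathbb{S}^1$ and $\varepsilon>0$, that satisfy
\begin{equation}\label{bad}
\sum_{j\notin I}|z_j|\,|\nabla_jg_\lambda(p)|<\varepsilon M(\bz).
\end{equation}
This condition is open, so we may also require $\bz\in(\CC^*)^n$. Curve selection gives an analytic arc $(p(s),\lambda(s),\varepsilon(s))$ that starts at $(p_0,\lambda_0,0)$ and consists of such triples for $s>0$. Write
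\begin{equation*}
z_j(s)=a_js^{w_j}+O(s^{w_j+1}),\qquad a_j\ne0\qquad(1\le j\le n).
\end{equation*}
Since $\bz(0)=\bq$, we have $I_\bw=I$ and $a_i=q_i$ for $i\in I$. Also $\bw\neq\bo$, because $\{1,\ldots,n\}\notin\Iv$.

Let $d:=d_\bw$. As $E\subseteq\Gamma_+$, we have $M(\bz(s))=O(s^d)$. Moreover $s^{-d}m_{\nu,\mu}(p(s))$ tends to $c_{\nu,\mu}(\tau)\ba^\nu\bar\ba^\mu$ if $\langle\bw,\nu+\mu\rangle=d$, and to $0$ otherwise. Hence formula \eqref{log}, for $f$ and for $(f_\tau)_\bw$, shows that
\begin{equation*}
\lim_{s\to0^+}s^{-d}\,\bar z_j(s)\,\nabla_jg_{\lambda(s)}(p(s))
=\bar a_j\,\nabla_j\Re\bigl(\lambda_0(f_\tau)_\bw\bigr)(\ba).
\end{equation*}
Divide \eqref{bad} by $s^d$ and let $s\to0$. The right-hand side tends to $0$, so the above limit is $0$ for every $j\notin I$. By \eqref{crit}, the point $\ba\in(\CC^*)^n$ is critical for $(f_\tau)_\bw$ in the variables $z_j$, $j\notin I$. If $I=\emptyset$, this contradicts the strong non-degeneracy of $f_\tau$. If $I\neq\emptyset$, it contradicts local tameness, since $\sum_{i\in I}|a_i|^2=\|\bq\|^2<\rho^2$.
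\end{proof}

\subsection{The canonical stratification}
Put $L_J:=\CC\times\CC^J$. If $J\in\Inv$, some monomial of $f$ involves no $z_j,\bar z_j$ with $j\notin J$, so $M>0$ on $\CC^{*J}$. Proposition \ref{key}, with $I=\emptyset$ and $p_0=(0,\bo)$, therefore gives
\begin{equation*}
\sum_{j\in J}|z_j|\,|\nabla_jg_\lambda(p)|>0
\end{equation*}
for all $\lambda\in\mathbb{S}^1$ and all $p\in\CC\times\CC^{*J}$ near the origin. By \eqref{crit}, $f|_{L_J}$ is a submersion at these points.

Let $U\subseteq D\times\{\|\bz\|<\rho\}$ be any open neighbourhood of the origin such that, for each $J\in\Inv$, the map $f|_{L_J}$ is a submersion at its zeros in $U\cap(\CC\times\CC^{*J})$. We have just seen that every sufficiently small $U$ will do. The \emph{canonical stratification} $\mathscr{S}$ is the partition of $U$ into the smooth manifolds
\begin{align*}
A_J&:=U\cap(\CC\times\CC^{*J})\cap V(f)&&(J\in\Inv),\\
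B_J&:=\bigl(U\cap(\CC\times\CC^{*J})\bigr)\setminus V(f)&&(J\in\Inv),\\
C_J&:=U\cap(\CC\times\CC^{*J})&&(J\in\Iv).
\end{align*}
The strata $B_J$ and $C_J$ are open in $L_J$, and $T_pA_J=L_J\cap\ker d_pf$. The set $U\cap V(f)$ is the union of the $A_J$ and the $C_J$, and $C_\emptyset$ is the $t$-axis.

\subsection{The conditions of Whitney, Verdier and Thom}
Let $S,S'$ be disjoint smooth submanifolds of $\RR^N$, and let $p_0\in S\cap\overline{S'}$. One says that $S'$ is \emph{$(b)$-regular} over $S$ at $p_0$ if the following holds: whenever $p_k\in S'$ and $p_k'\in S$ tend to $p_0$, the spaces $T_{p_k}S'$ tend to $T$, and the real lines $\RR(p_k-p_k')$ tend to $\ell$, one has $\ell\subseteq T$. It is \emph{$(w)$-regular} over $S$ at $p_0$ if there is a constant $K$ with
\begin{equation}\label{w}
\dist(v,T_pS')\le K\,\|v\|\,\|p-p'\|
\end{equation}
for all $p\in S'$ and $p'\in S$ near $p_0$ and all $v\in T_{p'}S$. Taking $p'=p_0$ shows that every limit $T$ as above then contains $T_{p_0}S$, which is Whitney's condition $(a)$. A stratification is regular in one of these senses if every pair of its strata is so at every such point $p_0$.

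We say that $\mathscr{S}$ satisfies the \emph{strict Thom condition} $w_f$ if \eqref{w} holds near each point $p_0$ of each stratum $S\subseteq V(f)$, with $p$ now ranging over the non-critical points of $f$ and with $\ker d_pf$ in place of $T_pS'$. Taking $p'=p_0$ again, we see that every limit of these spaces $\ker d_pf$ as $p\to p_0$ contains $T_{p_0}S$. This last property is \emph{Thom's $a_f$ condition} with respect to the complement of the critical set of $f$.

\begin{remark}\label{trivial}
Suppose that, near $p_0$, the manifold $S'$ is open in a smooth submanifold $X$ that contains $S$. Then $(b)$ and $(w)$ hold at $p_0$, because limits of secants of $X$ are tangent to $X$ and the map $p\mapsto T_pX$ is locally Lipschitz.
\end{remark}

For semialgebraic strata, $(w)$ implies $(b)$. We need only the case where the smaller stratum is linear.

\begin{lemma}[Kuo \cite{K}, Verdier \cite{V}]\label{kuo}
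Let $L\subseteq\RR^N$ be a linear subspace and $X\subseteq\RR^N\setminus L$ a semialgebraic smooth submanifold. If $X$ is $(w)$-regular over $L$ at $p_0$, then it is $(b)$-regular over $L$ at $p_0$.
\end{lemma}

\begin{proof}
Write $p\in X$ as $x+y$ with $x\in L$ and $y\in L^\perp$. For $p$ near $p_0$, condition \eqref{w} with $p'=x$ reads
\begin{equation}\label{wlin}
\dist(v,T_pX)\le K\,\|v\|\,\|y\|\qquad(v\in L).
\end{equation}
A secant $p-p'$ with $p'\in L$ is the orthogonal sum of $x-p'\in L$ and $y$, so neither summand is longer than the secant. The first is handled by \eqref{wlin}. It remains to show that $\dist(y,T_pX)=o(\|y\|)$ as $p\to p_0$.

If this fails, curve selection gives $\varepsilon>0$ and an analytic arc $p(s)=x(s)+y(s)$ starting at $p_0$ such that $p(s)\in X$ and $\dist(y(s),T_{p(s)}X)>\varepsilon\|y(s)\|$ for $s>0$. Let $m\geq 1$ be the order of $y(s)$ at $s=0$. Then
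\begin{equation*}
m\,y(s)=s\,\dot y(s)+O(s^{m+1})=s\,\dot p(s)-s\,\dot x(s)+O(s^{m+1}).
\end{equation*}
Here $\dot p(s)\in T_{p(s)}X$, and $\dot x(s)$ is at distance $O(s^m)$ from $T_{p(s)}X$ by \eqref{wlin}. So $\dist(y(s),T_{p(s)}X)=O(s^{m+1})=o(\|y(s)\|)$, a contradiction.
\end{proof}

\subsection{The main theorem}
The family $\{V(f_t)\}$ is \emph{Whitney equisingular} if, near the origin, $V(f)$ has a $(b)$-regular stratification with the $t$-axis as a stratum. It is \emph{topologically equisingular} if, for each small $t$, some germ of homeomorphism of $(\CC^n,\bo)$ carries $V(f_0)$ onto $V(f_t)$.

\begin{theorem}\label{main}
Let $\{f_t\}$ be an admissible family of mixed polynomials, with canonical stratification $\mathscr{S}$.
\begin{enumerate}
\item $\mathscr{S}$ is $(w)$-regular and Whitney $(b)$-regular.
\item $\mathscr{S}$ satisfies $w_f$, and hence Thom's $a_f$ condition with respect to the complement of the critical set of $f$.
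\item The family $\{V(f_t)\}$ is Whitney equisingular and topologically equisingular.
\end{enumerate}
\end{theorem}

Without the assertions on $(w)$ and $w_f$, this is the theorem of Eyral and Oka \cite[Theorem 3.14]{EO2}. For real algebraic stratifications, $(w)$ is strictly stronger than $(b)$; see \cite{BT}.

If the $f_t$ are convenient, that is, if $\Iv=\{\emptyset\}$, then local tameness is an empty condition. A constant Newton boundary and strong non-degeneracy therefore suffice in that case, which is \cite[Theorem 3.15]{EO2}.

\section{Proof of Theorem \ref{main}}\label{s4}

We first restate Proposition \ref{key} in terms of tangent spaces. The Whitney and Thom conditions will both be read off from the result.

\begin{lemma}\label{tangent}
Let $I\in\Iv$, $p_0\in C_I$ and $I\subseteq J\subseteq\{1,\ldots,n\}$. There is a constant $K$ such that
\begin{equation*}
\dist(v,L_J\cap\ker d_pf)\le K\,\|v\|\,\dist(p,L_I)
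\end{equation*}
for all $v\in L_I$ and all $p\in L_J$ near $p_0$.
\end{lemma}

\begin{proof}
Give the variable $t$ the index $0$, so that $\nabla_0g_\lambda=\overline{\lambda\,\partial f/\partial t}$. Near $p_0$, uniformly in $\lambda\in\mathbb{S}^1$, both $\nabla_0g_\lambda$ and the sums \eqref{log} are $O(M)$, term by term. For $i\in I$, the coordinate $z_i$ stays away from $0$, so $\nabla_ig_\lambda=O(M)$ too. On $L_J$ we have $z_j=0$ for $j\notin J$. Thus Proposition \ref{key} gives a constant $K$ with
\begin{equation}\label{both}
\sum_{i\in I\cup\{0\}}|\nabla_ig_\lambda(p)|\le K\sum_{j\in J\setminus I}|z_j|\,|\nabla_jg_\lambda(p)|
\end{equation}
for all $p\in L_J$ near $p_0$ and all $\lambda\in\mathbb{S}^1$. By homogeneity it holds for all $\lambda\in\CC$.

Let $u\in L_J$ be the component of $v$ orthogonal to $L_J\cap\ker d_pf$, so that $\|u\|$ is the distance to be estimated. The vector $u$ is a real linear combination of the gradients of $\Re f|_{L_J}$ and $\Im f|_{L_J}$ at $p$. In other words, there is $\lambda\in\CC$ with $u_j=\nabla_jg_\lambda(p)$ for all $j\in J\cup\{0\}$. Using $v\in L_I$, then \eqref{both}, then the Cauchy--Schwarz inequality, we obtain
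\begin{align*}
\|u\|^2=\langle v,u\rangle\le\|v\|\sum_{i\in I\cup\{0\}}|u_i|
&\le K\,\|v\|\sum_{j\in J\setminus I}|z_j|\,|u_j|\\
&\le K\,\|v\|\,\dist(p,L_I)\,\|u\|.\qedhere
\end{align*}
\end{proof}

\subsection{Conditions $(w)$ and $(b)$}
Let $S\subseteq\CC\times\CC^{*I}$ and $S'\subseteq\CC\times\CC^{*J}$ be distinct strata, and let $p_0\in S\cap\overline{S'}$. Then $I\subseteq J$. If $S'$ is $B_J$ or $C_J$, Remark \ref{trivial} applies with $X=L_J$. Otherwise $S'=A_J$, so $f(p_0)=0$ and $S$ is $A_I$ or $C_I$.

If $S=A_I$, then $f|_{L_I}$ is a submersion at $p_0$, and hence so is $f|_{L_J}$. Remark \ref{trivial} applies with $X=L_J\cap V(f)$.

If $S=C_I$, then $T_{p'}S=L_I$ and $\dist(p,L_I)\le\|p-p'\|$ for $p'\in S$, while $T_pS'=L_J\cap\ker d_pf$. So Lemma \ref{tangent} gives $(w)$. Lemma \ref{kuo}, applied to $L_I$ and to the part of $A_J$ in a small open ball about $p_0$, gives $(b)$. This proves (1).

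\subsection{Conditions $w_f$ and $a_f$}
At a point of $C_I$, condition $w_f$ follows from Lemma \ref{tangent} with $J=\{1,\ldots,n\}$. Near a point of $A_I$, the map $f$ is a submersion, so $p\mapsto\ker d_pf$ is locally Lipschitz. Since $T_{p'}A_I\subseteq\ker d_{p'}f$ for $p'\in A_I$, condition $w_f$ holds there as well. This proves (2).

\subsection{Equisingularity}
Whitney equisingularity follows from (1), because $C_\emptyset$ is the $t$-axis. Topological equisingularity is the usual consequence of the Thom--Mather first isotopy theorem \cite[Chapter II, (5.2)]{GWPL}. That theorem says that a smooth map to a manifold, which is proper on a locally closed $(b)$-regularly stratified set and submersive on each stratum, is locally trivial on that set by stratum-preserving homeomorphisms.

To apply it, let $(t_k,\bz_k)$ tend to the origin in a stratum other than $C_\emptyset$, with $\bz_k/\|\bz_k\|\to e$. By $(a)$ and $(b)$, any limit of the tangent spaces contains $\CC\times\RR e$. Hence $(t,\|\bz\|)$ is a submersion on each such stratum near the origin. For a small open disc $D'$ about $0$ and a small $r>0$, cutting the strata by $\|\bz\|<r$ and $\|\bz\|=r$ therefore gives a $(b)$-regular stratification of $D'\times\{\|\bz\|\le r\}$, on which $t$ is proper and submersive on each stratum. For small $t$, the isotopy theorem yields a homeomorphism of the ball $\{\|\bz\|\le r\}$ that fixes $\bo$ and carries the part of $V(f_0)$ in the ball onto that of $V(f_t)$. This proves (3). \qed

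\section{An example}\label{s5}

The inequality \eqref{ineq} can be seen directly for the admissible family
\begin{equation*}
f=\bar z_1^2z_2^3+z_1^3\bar z_2^2+tz_1^2z_2^4
\end{equation*}
of \cite[\S5.1]{EO2}, for which $\Iv=\{\emptyset,\{1\},\{2\}\}$. Let $\lambda\in\mathbb{S}^1$, and call $P,Q,R$ the three terms of $\lambda f$. Then $|R|=|tz_2|\,|P|$ and $M=(1+|z_2|)|P|+|Q|$, and \eqref{log} becomes
\begin{equation*}
\bar z_1\nabla_1g_\lambda=2P+3\bar Q+2\bar R,\qquad
\bar z_2\nabla_2g_\lambda=3\bar P+2Q+4\bar R .
\end{equation*}
By the triangle inequality, the absolute values of these two expressions add up to at least $|P|+|Q|-6|R|$, which is at least $M/2$ near the $t$-axis. This is the case $I=\emptyset$.

Near $(\tau,q_1,0)$ with $q_1\ne0$, the terms $P$ and $R$ are $o(|Q|)$, so $|z_2|\,|\nabla_2g_\lambda|\ge M$. This is the case $I=\{1\}$.

Near $(\tau,0,q_2)$ with $q_2\neq0$, we have $Q=o(|P|)$, so
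\begin{equation*}
|z_1|\,|\nabla_1g_\lambda|\ge\bigl(2-2|\tau q_2|-o(1)\bigr)|P| .
\end{equation*}
This gives the case $I=\{2\}$ when $|\tau q_2|<1$, in agreement with the radius of local tameness $1/|\tau|$ found in \cite{EO2}.

\end{document}
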